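\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,a4wide,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title[The phase transition for critical intermittency]{A short proof of the phase transition for critically intermittent interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random interval map is critically intermittent if some of its maps have a superattracting fixed point that the other maps send to a common repelling set. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers proved for a large class of such systems that there is a unique $\sigma$-finite absolutely continuous stationary measure, and determined when it is finite. We give a short proof of their two main theorems, under the same hypotheses and without inducing. One distortion inequality gives existence and ergodicity. One balance equation gives the size of the density at the repelling set up to a constant factor, and both sides of the phase transition follow by integration.
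\end{abstract}

\maketitle

\section{Introduction}

The orbits of an intermittent system switch between chaotic bursts and long phases in which they hardly move. In the examples going back to Pomeau and Manneville \cite{PM} the quiet phases are spent near a neutral fixed point. Random systems can be intermittent without having such a point. Suppose that at each step we apply $2x(1-x)$ with probability $p$ and $4x(1-x)$ otherwise. A run of the first map brings an orbit superexponentially close to $\frac12$. The second map then sends it next to $1$ and on to the repelling fixed point $0$, which it needs a very long time to leave. This mechanism is known as \emph{critical intermittency} \cite{AGH,HPR}.

\medskip
Abbasi, Gharaei and Homburg \cite{AGH} constructed a $\sigma$-finite absolutely continuous stationary measure for this example and showed that it is infinite for $p>\frac12$. Homburg, Kalle, Ruziboev, Verbitskiy and Zeegers \cite{HKRVZ} proved that it is finite exactly for $p<\frac12$, as a special case of two general theorems. The purpose of this article is to give a simpler proof of those theorems. We first recall their setting.

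\medskip
Fix $c\in(0,1)$, let $\lambda$ be Lebesgue measure, and write $\mathbf ST=D^3T/DT-\frac32(D^2T/DT)^2$ for the Schwarzian derivative. A map $T_g:[0,1]\to[0,1]$ is called \emph{good} if
\begin{enumerate}[(G1)]
\item it maps each of $(0,c)$ and $(c,1)$ diffeomorphically onto $(0,1)$, and maps $0$, $c$ and $1$ into $\{0,1\}$;
\item on $[0,c)$ and on $(c,1]$ it is $C^3$ with $\mathbf ST_g\le0$;
\item $K_g|x-c|^{r_g-1}\le|DT_g(x)|\le M_g|x-c|^{r_g-1}$ for $x\ne c$, where $r_g\ge1$ and $K_g,M_g>0$;
\item $|DT_g|>1$ at $0$ and at $1$.
\end{enumerate}
A map $T_b:[0,1]\to[0,1]$ is called \emph{bad} if
\begin{enumerate}[(B1)]
\item it maps each of $(0,c)$ and $(c,1)$ diffeomorphically onto one of these two intervals, fixes $c$, and maps $0$ and $1$ into $\{0,1\}$;
\item on $[0,c)$ and on $(c,1]$ it is $C^3$ with $\mathbf ST_b\le0$;
\item $K_b|x-c|^{\ell_b-1}\le|DT_b(x)|\le M_b|x-c|^{\ell_b-1}$ for $x\ne c$, where $\ell_b>1$ and $K_b,M_b>0$;
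\item $|DT_b|>1$ at $0$ and at $1$.
\end{enumerate}

Consider maps $T_j$ indexed by $\Sigma=\{1,\dots,N\}=\Sigma_G\cup\Sigma_B$, good for $j\in\Sigma_G$ and bad for $j\in\Sigma_B$, where neither index set is empty. Let $\mathbf p=(p_j)_{j\in\Sigma}$ be a probability vector with positive entries, $\mathbb P$ the corresponding Bernoulli measure on $\Sigma^{\mathbb N}$ and $\sigma$ the shift. The random system is the skew product
\[ F(\omega,x)=(\sigma\omega,T_{\omega_1}(x)) \]
on $\Sigma^{\mathbb N}\times[0,1]$. A Borel measure $\mu$ on $[0,1]$ is \emph{stationary} if $\mu=\sum_jp_j\,\mu\circ T_j^{-1}$. Then $F$ preserves $\mathbb P\times\mu$, and $\mu$ is called \emph{ergodic} if $\mathbb P\times\mu$ is. By an \emph{acs measure} we mean a non-zero $\sigma$-finite stationary measure $\mu\ll\lambda$. Put
\[ r=\max_{g\in\Sigma_G}r_g,\qquad \ell_{\min}=\min_{b\in\Sigma_B}\ell_b,\qquad \ell_{\max}=\max_{b\in\Sigma_B}\ell_b,\qquad \theta=\sum_{b\in\Sigma_B}p_b\ell_b. \]
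The next two statements are Theorems 1.2 and 1.3 of \cite{HKRVZ}.

\begin{theorem}\label{t:A}
\leavevmode
\begin{enumerate}
\item The system has an acs measure $\mu$. It is ergodic and unique up to a constant factor.
\item The density $h=\frac{d\mu}{d\lambda}$ has a positive lower bound and is locally Lipschitz on $(0,c)$ and on $(c,1)$. It belongs to no $L^q$ with $q>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:B}
The measure $\mu$ is finite if and only if $\theta<1$. If $\theta<1$, there is a $C>0$ such that all Borel sets $A\subseteq[0,1]$ satisfy
\begin{equation}\label{e:main}
\mu(A)\le C\sum_{k=0}^\infty\theta^k\lambda(A)^{1/(r\ell_{\max}^k)}.
\end{equation}
\end{theorem}

We obtain Theorem~\ref{t:B} and the claim about $L^q$ from a pointwise estimate that holds for every value of $\theta$. Let $\Sigma_B^*$ be the set of finite words $\bb=b_1\cdots b_k$, $k\ge0$, with letters in $\Sigma_B$. Write $p_\bb=\prod_ip_{b_i}$ and $\ell_\bb=\prod_i\ell_{b_i}$, empty products being $1$, and set
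\begin{equation}\label{e:w}
w(t)=\sum_{\bb\in\Sigma_B^*}p_\bb\,t^{\frac1{r\ell_\bb}-1},\qquad 0<t\le1.
\end{equation}
The series converges because $\sum_{b\in\Sigma_B}p_b<1$. Its sum is non-increasing in $t$ and at least $1$. We write $a\asymp a'$ if $a/a'$ lies between two positive constants. Constants may depend on the maps, on $\mathbf p$ and on the normalisation of $\mu$.

\begin{theorem}\label{t:C}
For small $t>0$ we have $h(t)+h(1-t)\asymp w(t)$. Moreover, there is a $C>0$ such that $h(x)\le Cw\big(\operatorname{dist}(x,\{0,c,1\})\big)$ for all $x\in(0,c)\cup(c,1)$.
\end{theorem}

The threshold $\theta=1$ is visible in \eqref{e:w}, since $\int_0^1w\,d\lambda=r\sum_\bb p_\bb\ell_\bb=r\sum_k\theta^k$. As a by-product, Theorem~\ref{t:C} gives the best exponent in the logarithmic bound of \cite[Corollary 1.1]{HKRVZ}.

\begin{cor}\label{c:log}
Let $s>0$ solve $\sum_{b\in\Sigma_B}p_b\ell_b^s=1$. Then $h(t)+h(1-t)\asymp t^{-1}\log^{-s}(1/t)$ for small $t>0$. If $\theta<1$, that is, if $s>1$, then $\mu(A)\le C\log^{1-s}(1/\lambda(A))$ whenever $0<\lambda(A)<1$, and the exponent cannot be improved.
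\end{cor}

The proof in \cite{HKRVZ} has three separate parts. Existence and ergodicity come from an induced map with a countable return time partition. Infiniteness for $\theta\ge1$ comes from a second induced map and Kac's formula. For $\theta<1$ the measure is constructed again and is estimated in the manner of Nowicki and van Strien \cite{NvS}, by splitting every word into good and bad blocks. We know of no other proof in this generality. Later work concerns different families: Kalle and Zeegers \cite{KZ} use a Young tower for maps with a linear right branch, Zeegers \cite{Z} uses an invariant set of densities for maps with a neutral fixed point, and Inoue and Toyokawa \cite{IT} treat random piecewise convex maps.

\medskip
Our proof needs none of these three parts. We construct $h$ once, as a limit of normalised sums of iterates of the Perron--Frobenius operator. The distortion inequality that produces this limit also shows that certain limits in the ratio ergodic theorem are continuous, and ergodicity follows from the pigeonhole principle. The main saving is in the estimates. Instead of following orbits through their excursions to $0$ and $1$, we use that in one step as much stationary mass enters $[t,1-t]$ as leaves it. The mass that enters is comparable to $t\,(h(t)+h(1-t))$. The mass that leaves lies next to $c$, where it is easy to compute.

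\medskip
Several ingredients are borrowed. The concavity behind Lemma~\ref{l:dist} was used by Misiurewicz \cite{Mis} to construct invariant densities. Normalised sums were used to construct $\sigma$-finite invariant measures by Martens \cite{Mar}, who attributes the idea to Harris. The balance of flux across a cut is a standard tool for Markov chains, see \cite[Chapter 1]{Kel}. From \cite{HKRVZ} we take the estimate in Lemma~\ref{l:bad}, the use of a full branch to bound $h$ from below, and the reduction of uniqueness to conservativity and ergodicity. We do not rely on any result of these works, and quote only three textbook facts from ergodic theory.

\medskip
Section~\ref{s:pre} contains these facts and some elementary estimates on the maps. In Section~\ref{s:ex} we construct $\mu$ and show that it is ergodic and unique. Section~\ref{s:est} proves Theorem~\ref{t:C} and completes the proofs of Theorems~\ref{t:A} and~\ref{t:B}. Corollary~\ref{c:log} is proved in Section~\ref{s:fin}.

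\section{Preliminaries}\label{s:pre}

\subsection{Notation and facts from ergodic theory}
Put
\[ X=(0,c)\cup(c,1),\qquad \rho(x)=\operatorname{dist}(x,\{0,c,1\}),\qquad d(x)=\min\{x,1-x\}. \]
For a word $\uu=u_1\cdots u_n\in\Sigma^n$ let $T_\uu=T_{u_n}\circ\dots\circ T_{u_1}$ and $p_\uu=\prod_ip_{u_i}$, and let $[\uu]\subseteq\Sigma^{\mathbb N}$ be its cylinder. The letter $C$ stands for constants that may change from line to line.

\medskip
Every $T_j$ maps $\{0,c,1\}$ into itself, so $T_j^{-1}X\subseteq X$. The Perron--Frobenius operator
\[ \cP f(x)=\sum_{j\in\Sigma}p_j\sum_{y\in T_j^{-1}\{x\}}\frac{f(y)}{|DT_j(y)|},\qquad x\in X, \]
is therefore defined pointwise, by a finite sum, for every function $f$ on $X$. For measurable $f\ge0$ we have $\int_A\cP f\,d\lambda=\sum_jp_j\int_{T_j^{-1}A}f\,d\lambda$, so $f\,d\lambda$ is stationary if $\cP f=f$.

\medskip
Let $m=\mathbb P\times\lambda$, and regard functions of $x$ as functions of $(\omega,x)$. As $\omega_1$ and $\sigma\omega$ are independent, $F$ pushes $f\,dm$ forward to $\cP f\,dm$. Thus $F$ is non-singular for $m$, and its transfer operator $\widehat F$ agrees with $\cP$ on functions of $x$. Let $\cI$ be the $\sigma$-algebra of measurable sets $E$ with $F^{-1}E=E$. The following statements hold for any non-singular transformation $F$ of a standard probability space with measure $m$, see \cite[Proposition 1.3.1, Theorem 2.2.1 and Theorem 1.5.6]{Aar}.
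\begin{enumerate}[(E1)]
\item If $\sum_k\widehat F^k1=\infty$ a.e., then $F$ is conservative.
\item (Hurewicz's Ergodic Theorem) If $F$ is conservative and $f\in L^1(m)$, then the ratios $\sum_{k<n}\widehat F^kf\big/\sum_{k<n}\widehat F^k1$ converge a.e.\ to $\mathbb E_m(f\mid\cI)$.
\item If $F$ is conservative and ergodic, then up to a constant factor it has at most one non-zero $\sigma$-finite invariant measure that is absolutely continuous with respect to $m$.
\end{enumerate}

\subsection{The maps near $0$, $c$ and $1$}
For $0<\delta<\frac12\min\{c,1-c\}$ let $V=\{x:0<|x-c|<\delta\}$. Note that $d>\delta$ on $V$. We fix $\delta$ so small that the following hold. First, by (G4) and (B4) there are $1<\alpha<\beta$ with
\begin{equation}\label{e:rep}
\alpha\,d(x)\le d(T_jx)\le\beta\,d(x)\qquad\text{if } d(x)\le\delta \text{ and } j\in\Sigma.
\end{equation}
Next, the one-sided limits at $c$ lie in $\{0,1\}$ for a good map and equal $c$ for a bad map. Integrating (G3) and (B3) thus gives, for $x\in V$,
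\begin{align}
d(T_gx)&\asymp|x-c|^{r_g}, & T_gx&\notin V && (g\in\Sigma_G),\label{e:good}\\
|T_bx-c|&\asymp|x-c|^{\ell_b}, & |T_bx-c|&\le\tfrac12|x-c| && (b\in\Sigma_B).\label{e:bad}
\end{align}
In particular $T_bV\subseteq V$.

\begin{lemma}[cf.\ Lemma 2.4 of \cite{HKRVZ}]\label{l:bad}
Uniformly in $x\in V$ and $\bb\in\Sigma_B^*$ we have $|T_\bb x-c|^{1/\ell_\bb}\asymp|x-c|$.
\end{lemma}

\begin{proof}
For $\bb=b_1\cdots b_n$ put $a_k=\ell_{b_1\cdots b_k}^{-1}\log|T_{b_1\cdots b_k}x-c|$. By \eqref{e:bad} we have $|a_k-a_{k-1}|\le C\ell_{\min}^{-k}$. Hence $|a_n-a_0|\le C/(\ell_{\min}-1)$.
\end{proof}

\subsection{A distortion inequality}
Let $\cH$ be the set of functions $f:X\to(0,\infty)$ such that
\begin{equation}\label{e:H}
|\log f(x)-\log f(y)|\le\int_x^y\frac2\rho\,d\lambda\qquad\text{whenever }[x,y]\subseteq X.
\end{equation}
Equivalently, $f$ is positive and locally Lipschitz with $|Df|\le2f/\rho$ a.e. So $\cH$ is closed under sums, under positive multiples, and under pointwise limits that are positive and finite. Put $\|f\|=f(\frac c2)+f(\frac{1+c}2)$. On any compact subset of $X$, the functions $f\in\cH$ with $\|f\|\le1$ are uniformly bounded and uniformly Lipschitz.

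\begin{lemma}\label{l:dist}
Let $f_a(x)=(1-ax)^{-2}$ with $0\le a<1$. Then $\cP^nf_a\in\cH$ for all $n\ge0$. In particular $\cP^n1\in\cH$.
\end{lemma}

\begin{proof}
Let $I$ be a component of $X$. By (G1) and (B1), the image under $T_j$ of a component of $X$ either contains $I$ or is disjoint from it. By induction, $\cP^nf_a$ is on $I$ a non-empty finite sum of terms $p_\uu\,(f_a\circ\phi)\,|D\phi|$, where $\uu\in\Sigma^n$ and $\phi$ is an inverse branch of $T_\uu$ defined on all of $I$.

The function $f_a$ is the derivative of the M\"obius map $R(x)=x/(1-ax)$, so $(f_a\circ\phi)|D\phi|=v^{-2}$ with $v=|D(R\circ\phi)|^{-1/2}$. The chain rule $\mathbf S(T\circ U)=(\mathbf ST\circ U)(DU)^2+\mathbf SU$ gives first $\mathbf ST_\uu\le0$ and then $\mathbf S(R\circ\phi)=\mathbf S\phi\ge0$. Therefore $D^2v=-\frac12v\,\mathbf S(R\circ\phi)\le0$. As $v$ is positive and concave, its tangent lines are positive on $I$, which gives $|Dv|\le v/\rho$. Hence $|D\log v^{-2}|\le2/\rho$, and the lemma follows by summing.
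\end{proof}

Number the maps so that $T_1$ is good. Then $T_1^n$ has $2^n$ \emph{branch intervals}: disjoint open intervals that it maps diffeomorphically onto $(0,1)$. Each of them contains two branch intervals of $T_1^{n+1}$. There are four branch intervals of $T_1^3$ in $(0,c)$ and four in $(c,1)$. Let $J_0\subseteq(0,c)$ and $J_1\subseteq(c,1)$ be the second from the left in each group. Their closures lie in $X$.

\begin{lemma}\label{l:H}
There is a $\gamma>0$ such that for all $f\in\cH$ and $x\in X$,
\begin{enumerate}
\item $\rho(x)f(x)\le3\int_{I_x}f\,d\lambda$, where $I_x$ is the interval between $x$ and a nearest point of $\{0,c,1\}$;
\item $\cP^3f(x)\ge\gamma\|f\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in I_x$, \eqref{e:H} gives $f(y)\ge f(x)\rho(y)^2/\rho(x)^2$, and integrating proves (1). For (2), let $y_i\in J_i$ satisfy $T_1^3y_i=x$. As $|DT_1|\le M_1$, we have $\cP^3f(x)\ge(p_1/M_1)^3(f(y_0)+f(y_1))$. By \eqref{e:H}, $f(y_0)+f(y_1)\asymp\|f\|$.
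\end{proof}

\section{Existence and uniqueness of the acs measure}\label{s:ex}

In this section we prove all of Theorem~\ref{t:A} except the claim about $L^q$. We work with the sums $H_n=\sum_{k<n}\cP^k1$, $n\ge1$, which lie in $\cH$ by Lemma~\ref{l:dist}.

\subsection{Construction of the density}

\begin{lemma}\label{l:rec}
We have $\|H_n\|\to\infty$.
\end{lemma}

\begin{proof}
Suppose that the increasing sequence $\|H_n\|$ is bounded, and write $x_k=T_{\omega_1\cdots\omega_k}x$. For every compact $K\subseteq X$ we then have
\[ \sum_km\{(\omega,x):x_k\in K\}=\sup_n\int_KH_n\,d\lambda<\infty. \]
By the Borel--Cantelli Lemma, $\rho(x_k)\to0$ almost surely. It is also almost sure that $\omega$ has infinitely many good letters and that $x_k\in X$ for all $k$, since $\{0,c,1\}$ has only countably many preimages. Fix $(\omega,x)$ with these three properties.

By \eqref{e:rep} and \eqref{e:good}, $d(x_k)\to0$ along the times $k$ with $\omega_k\in\Sigma_G$. But whenever $0<d(x_k)<\delta/\beta$, \eqref{e:rep} gives a later time $i$ with $\delta/\beta\le d(x_i)\le\delta$, and then $\rho(x_i)=d(x_i)\ge\delta/\beta$. This contradicts $\rho(x_k)\to0$.
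\end{proof}

\begin{prop}\label{p:ex}
The map $F$ is conservative for $m$, and there is an $h\in\cH$ with $\cP h=h$ and $h\ge\gamma$.
\end{prop}

\begin{proof}
Since $\int\cP^k1\,d\lambda=1$, Lemma~\ref{l:H}(1) gives $\cP^k1\le3/\rho$ for all $k$. With Lemma~\ref{l:H}(2) we obtain
\[ H_n+9/\rho\ge H_{n+3}\ge\cP^3H_n\ge\gamma\|H_n\|. \]
So $H_n\to\infty$ on $X$, and $F$ is conservative by (E1). By the Arzel\`a--Ascoli Theorem a subsequence of $h_n=H_n/\|H_n\|$ converges locally uniformly on $X$ to a function $h$. The displayed inequality gives $h\ge\gamma$, and hence $h\in\cH$. Finally $\cP h_n-h_n=(\cP^n1-1)/\|H_n\|\to0$ pointwise. As $\cP h_n(x)$ involves the values of $h_n$ at finitely many points only, $\cP h=h$.
\end{proof}

From now on $d\mu=h\,d\lambda$. This is an acs measure equivalent to $\lambda$, whose density is bounded below and locally Lipschitz on $X$.

\subsection{Ergodicity}

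\begin{prop}\label{p:erg}
The measure $\mu$ is ergodic, and every acs measure is a multiple of $\mu$.
\end{prop}

\begin{proof}
We first show that $\mathbb E_m(f_a\mid\cI)$ is constant for $0\le a<1$. The ratios $u_n=\sum_{k<n}\cP^kf_a/H_n$ take values in $[1,(1-a)^{-2}]$, and $|D\log u_n|\le4/\rho$ by Lemma~\ref{l:dist}. So a subsequence converges to a continuous function $u$ on $X$, and $u=\mathbb E_m(f_a\mid\cI)$ a.e.\ by (E2). In particular $u\circ F^n=u$ a.e., and so $u\circ T_1^n=u$ a.e., because $p_1>0$. By continuity, $u(T_1^ny)=u(y)$ for all $y$ in the open set $T_1^{-n}X$.

Let $x,x'\in X$ and $n\ge3$. The interval $J_0$ contains $2^{n-3}$ branch intervals of $T_1^n$. The shortest of them contains preimages $y,y'$ of $x,x'$ under $T_1^n$, and these satisfy
\[ |y-y'|\le2^{3-n},\qquad u(x)-u(x')=u(y)-u(y'). \]
As $u$ is uniformly continuous on $J_0$, letting $n\to\infty$ gives $u(x)=u(x')$. Thus $u$ is the constant $\int f_a\,d\lambda$.

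\medskip
Now let $E\in\cI$ and $e(x)=\mathbb P\{\omega:(\omega,x)\in E\}$. By the above, for $0\le a<1$,
\[ 0=\int_Ef_a\,dm-m(E)\int f_a\,d\lambda=\sum_{k\ge0}(k+1)a^k\int_0^1x^k\big(e(x)-m(E)\big)\,dx. \]
So all moments of $e-m(E)$ vanish, and $e=m(E)$ a.e. For $\uu\in\Sigma^n$ and a Borel set $A$, the identity $E=F^{-n}E$ then gives
\[ m\big(E\cap([\uu]\times A)\big)=p_\uu\int_Ae\circ T_\uu\,d\lambda=m(E)\,m([\uu]\times A). \]
Hence $E$ is independent of every measurable set, and $m(E)\in\{0,1\}$. So $F$ is ergodic for $m$, and for the equivalent measure $\mathbb P\times\mu$. If $\nu$ is another acs measure, then (E3) shows that $\mathbb P\times\nu$ is a multiple of $\mathbb P\times\mu$.
\end{proof}

\section{Estimates on the density}\label{s:est}

\subsection{The mass near $c$}
For $0<t\le1$ put
\[ V_t=\{x\in V:|x-c|<t\},\qquad \Psi(t)=\sum_{\bb\in\Sigma_B^*}p_\bb\,t^{1/\ell_\bb}, \]
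so that $w(t)=\Psi(t^{1/r})/t$. The function $\Psi$ is increasing and $\Psi(t)/t$ is decreasing. Consequently $t\asymp t'$ implies $\Psi(t)\asymp\Psi(t')$.

\begin{lemma}\label{l:c}
For $0<t\le1$ we have $\mu(V_t)\asymp\Psi(t)$. In particular $\mu$ is finite on compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
Let $\psi=1_V\,\cP(h1_{X\setminus V})$ be the density of the mass that enters $V$ from outside. If $y\notin V$ and $T_jy\in V$, then $\rho(y)\ge\delta/\beta$ by \eqref{e:rep}, and so $h(y)/|DT_j(y)|\asymp1$. Each $x\in V$ arises from at most $2N$ such pairs $(j,y)$. It arises from at least one, because its preimages under $T_1$ lie outside $V$ by \eqref{e:good}. Hence $\psi\asymp1$ on $V$.

Let $\cB$ be defined like $\cP$, with the sum restricted to $j\in\Sigma_B$. Bad maps send $V$ into itself and good maps send it into its complement, so $\cP h=h$ gives $h1_V=\psi+\cB(h1_V)$. We iterate this identity. By \eqref{e:bad} the remainder $\cB^n(h1_V)$ vanishes where $|x-c|\ge2^{-n}$, and therefore $h1_V=\sum_{k\ge0}\cB^k\psi$ on $X$. Integrating over $V_t$ and applying Lemma~\ref{l:bad}, we find
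\[ \mu(V_t)=\sum_{\bb\in\Sigma_B^*}p_\bb\int_{T_\bb^{-1}V_t}\psi\,d\lambda
\asymp\sum_{\bb\in\Sigma_B^*}p_\bb\,\lambda\{x\in V:|T_\bb x-c|<t\}\asymp\Psi(t). \qedhere \]
\end{proof}

\subsection{The balance equation}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Let $0<t<\delta$ and $K=[t,1-t]$. By stationarity and Lemma~\ref{l:c}, $\sum_jp_j\mu(T_j^{-1}K)=\mu(K)<\infty$. Subtracting $\sum_jp_j\mu(K\cap T_j^{-1}K)$ from both sides gives
\begin{equation}\label{e:flux}
\sum_{j\in\Sigma}p_j\,\mu\{x:d(x)<t\le d(T_jx)\}=\sum_{j\in\Sigma}p_j\,\mu\{x:d(T_jx)<t\le d(x)\}.
\end{equation}

By \eqref{e:rep}, each set on the left contains $\{t/\alpha\le d<t\}$ and is contained in $\{t/\beta\le d<t\}$. By \eqref{e:H}, $h\asymp h(t)$ on $[t/\beta,t]$ and $h\asymp h(1-t)$ on $[1-t,1-t/\beta]$. So the left-hand side is comparable to $t\,(h(t)+h(1-t))$.

The sets on the right contain no point with $d(x)\le\delta$, again by \eqref{e:rep}. For small $t$ they contain no point with $\rho(x)\ge\delta$, because $T_j\{\rho\ge\delta\}$ is a compact subset of $(0,1)$. Apart from $c$, this leaves only points of $V$, where $d>\delta>t$. For bad $j$ the set is therefore empty. For $j=g\in\Sigma_G$ it is $\{x\in V:d(T_gx)<t\}\cup\{c\}$, and by \eqref{e:good} and Lemma~\ref{l:c} its measure is comparable to $\Psi(t^{1/r_g})$ for small $t$. This quantity is largest for $r_g=r$. Thus \eqref{e:flux} reads
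\[ t\,\big(h(t)+h(1-t)\big)\asymp\Psi(t^{1/r})=t\,w(t), \]
which is the first claim.

\medskip
The first claim gives $h\le C\,w\circ\rho$ near $0$ and $1$. For $x\in V$ and $t=\rho(x)=|x-c|$, Lemmas~\ref{l:H}(1) and~\ref{l:c} give $h(x)\le3\mu(V_t)/t\le C\Psi(t)/t\le Cw(t)$. On the remaining compact part of $X$, $h$ is bounded and $w\circ\rho\ge1$.
\end{proof}

\subsection{The proofs of Theorems~\ref{t:A} and~\ref{t:B}}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By Propositions~\ref{p:ex} and~\ref{p:erg} it remains to show that $h\notin L^q$ for $1<q<\infty$. Choose $\bb\in\Sigma_B^*$ so long that $q\big(1-\frac1{r\ell_\bb}\big)\ge1$. Then $w(t)^q\ge p_\bb^q/t$, so by Theorem~\ref{t:C} the function $(h(t)+h(1-t))^q$ is not integrable near $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
For $0<a\le1$ let
\[ W(a)=\int_0^aw\,d\lambda=r\sum_{\bb\in\Sigma_B^*}p_\bb\ell_\bb\,a^{1/(r\ell_\bb)}. \]
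Since $\sum_{\bb\in\Sigma_B^k}p_\bb\ell_\bb=\theta^k$, we have
\begin{equation}\label{e:W}
ra\sum_{k\ge0}\theta^k\le W(a)\le r\sum_{k\ge0}\theta^ka^{1/(r\ell_{\max}^k)}.
\end{equation}
If $\theta\ge1$, then $W(a)=\infty$ for every $a$, and $\mu$ is infinite by the first claim of Theorem~\ref{t:C}.

Let $\theta<1$, and let $A$ be a Borel set with $a=\lambda(A)$, where we may assume $a>0$. The integral of $w\circ\rho$ over $\{\rho<a\}$ is at most $4W(a)$. As $w$ is non-increasing, its integral over $A\cap\{\rho\ge a\}$ is at most $aw(a)\le W(a)$. The second claim of Theorem~\ref{t:C} now gives
\begin{equation}\label{e:sharp}
\mu(A)\le C\,W(\lambda(A)).
\end{equation}
Together with \eqref{e:W} this proves \eqref{e:main}, and taking $A=[0,1]$ shows that $\mu$ is finite.
\end{proof}

\section{A further result and final remarks}\label{s:fin}

\subsection{The logarithmic bound}

\begin{proof}[Proof of Corollary~\ref{c:log}]
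The sum $\sum_bp_b\ell_b^s$ is less than $1$ at $s=0$ and increases to infinity, so $s$ is well defined, and $s>1$ exactly when $\theta<1$. Let $b_1,b_2,\dots$ be independent letters with distribution $(p_b\ell_b^s)_{b\in\Sigma_B}$. Put $\chi(y)=y^se^{-y}$ and $\tau=r^{-1}\log(1/t)$, and assume $\tau\ge1$. Then \eqref{e:w} can be written as
\[ \tau^s\,t\,w(t)=\mathbb E\sum_{k\ge0}\chi\big(\tau/\ell_{b_1\cdots b_k}\big). \]
For any sequence of letters, at least one of the numbers $\tau/\ell_{b_1\cdots b_k}$ lies in $[1,\ell_{\max}]$, and at most one lies in each interval $[\ell_{\min}^i,\ell_{\min}^{i+1})$, $i\in\mathbb Z$. The suprema of $\chi$ over these intervals are summable. Hence the sum over $k$ lies between two positive constants, and $w(t)\asymp t^{-1}\log^{-s}(1/t)$. With Theorem~\ref{t:C} this proves the first claim.

If $s>1$, it follows that $W(a)\asymp\log^{1-s}(1/a)$ for small $a$. The bound on $\mu(A)$ follows from \eqref{e:sharp} if $\lambda(A)$ is small, and from the finiteness of $\mu$ otherwise. By the first claim it is attained, up to a constant factor, by $A=[0,a]\cup[1-a,1]$ for small $a$.
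\end{proof}

\subsection{Final remarks}
For the two logistic maps from the Introduction we have $s=\log_2(1/p)$. At the critical value $p=\frac12$ the sum $h(t)+h(1-t)$ is therefore comparable to $1/(t\log(1/t))$, which only just fails to be integrable.

\medskip
The Schwarzian derivative enters the proof only in Lemma~\ref{l:dist}. Section~\ref{s:est} uses nothing about $h$ except that it is a fixed point of $\cP$ satisfying \eqref{e:H}. Besides the theorems proved here, \cite{HKRVZ} contains supplementary results on the dependence of $\mu$ on $\mathbf p$ and on bad maps with $\ell_b=1$, which we have not considered.

\end{document}
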